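\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hol}{\mathscr{O}}
\newcommand{\debar}{\bar{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}
\title[Boundary Zero Sets]{Boundary Zero Sets and Approximation on Balls and Polydisks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We construct two functions, holomorphic in the unit ball of $\C^n$, $n\geq 2$, and smooth up to the boundary, whose common zero set lies in the sphere and carries almost all the mass of a representing measure for the origin. This gives a negative answer to a question of W.~Rudin from 1980 on zero sets of ideals in the ball algebra. Boundary zero sets also decide when holomorphic and pluriharmonic functions generate all continuous functions. We prove that on a polydisk of any dimension, the coordinates and a set of Dini continuous pluriharmonic functions do so unless all of them are holomorphic on some disk. On the bidisk continuity suffices, and there is a version for polynomial polyhedra. This extends the bidisk theorem of Samuelsson and Wold.
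\end{abstract}

\section{introduction}

Our subject is the fate, in several variables, of two classical facts about the unit disk $\D$. The first is that the zeros on $\T=b\D$ of a nonzero function in the disk algebra form a set of length zero, and hence a peak interpolation set. The second is \v{C}irka's companion \cite{Cirka} to Wermer's maximality theorem \cite{Wermer} (see also Axler--Shields \cite{AS}): if $h\in\cC(\overline\D)$ is harmonic but not holomorphic in $\D$, then $[z,h]_{\overline\D}=\cC(\overline\D)$. We write $[z,h]_X$ for the uniform algebra on $X$ generated by the coordinates and the components of $h$, and $P(X)=[z]_X$.

The two facts are related. If $g$ is a map with components in $P(X)$, then $[z,\bar g]_X=\cC(X)$ exactly when $P(L)=\cC(L)$ for each level set $L$ of $g$. A level set without holomorphic disks is discrete in the interior of $X$. So the problem is to understand the common zeros of several holomorphic functions on the boundary.

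Let $\B^n$ be the unit ball, let $A(\B^n)=P(\overline{\B^n})$ be the ball algebra, and let $A^\infty(\B^n)=A(\B^n)\cap\cC^\infty(\overline{\B^n})$. A \emph{representing measure} for the origin is a probability measure $\mu$ on $b\B^n$ with $\int f\,d\mu=f(0)$ for all $f\in A(\B^n)$. A set is \emph{totally null} if it is null for all such measures. We denote the pluriharmonic functions on $\Omega$ by $PH(\Omega)$.

For one function the first fact survives: a compact set $K\subset b\B^n$ is the zero set of a function in $A(\B^n)$ if and only if it is totally null, and if and only if it is a peak interpolation set \cite[Theorem~10.1.2]{Rudin}. Rudin asked whether the zero set of an \emph{ideal} of $A(\B^n)$, when contained in the sphere, must also be totally null; see \cite[p.~415]{Rudin} and \cite[Section~5]{CD}. Our main result is that this fails already for two smooth functions.

\begin{theorem}\label{ball}
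Let $n\geq 2$ and $0<\epsilon<1$. There exist $f_1,f_2\in A^\infty(\B^n)$ such that
$$
K=\{z\in\overline{\B^n}: f_1(z)=f_2(z)=0\}
$$
is a Cantor set contained in $b\B^n$, and such that $\mu(K)>1-\epsilon$ for some representing measure $\mu$ for the origin. Both functions vanish to infinite order on $K$.
\end{theorem}

(By the results just quoted, neither the dimension nor the number of functions can be lowered.)

On polydisks we control the level sets without showing that they are null, and we obtain the second fact in every dimension. Recall that a function is \emph{Dini continuous} if its modulus of continuity $\omega$ satisfies $\int_0^1\omega(t)\,dt/t<\infty$; H\"older continuous functions are examples.

\begin{theorem}\label{polydisk}
Let $h_1,\ldots,h_N\in PH(\D^n)\cap\cC(\overline{\D^n})$, and if $n\geq 3$ assume that these functions are Dini continuous. Then $[z,h]_{\overline{\D^n}}=\cC(\overline{\D^n})$ if and only if $\overline{\D^n}$ contains no holomorphic disk on which every $h_j$ is holomorphic.
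\end{theorem}

\begin{theorem}\label{polyhedron}
Let $p_1,\ldots,p_q$ be polynomials such that $X=\{z\in\C^n:|p_i(z)|\leq 1,\ i=1,\ldots,q\}$ is compact. Let $h_j=f_j+\bar g_j$ with $f_j,g_j\in P(X)$, $j=1,\ldots,N$. Then $[z,h]_X=\cC(X)$ if and only if $X$ contains no holomorphic disk on which every $h_j$ is holomorphic.
\end{theorem}

Rudin's question is recorded as unresolved by Clou\^atre and Davidson \cite{CD}, who relate it to Hedenmalm's description \cite{Hedenmalm} of the closed ideals of $A(\B^n)$. Davidson and Hartz \cite[Theorem~11.1]{DH} disproved its analogue for multipliers of the Drury--Arveson space. Their example is the zero set of a single function, so it is totally null for the ball algebra. The set $K$ in Theorem~\ref{ball} is null for every Jensen measure of an interior point, since $\log|f_1|$ or $\log|f_2|$ is integrable for such a measure. For the distinction between Jensen and representing measures see Nilsson \cite{Nilsson}.

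Theorem~\ref{polydisk} was proved by Samuelsson and Wold \cite{SW} for $n=2$ and $h_j\in\cC^1(\overline{\D^2})$, by stratifying the graph of $h$ into totally real pieces. Gorai and Mondal \cite{GM} extended the companion result in \cite{SW}, on the distinguished boundary, to certain nondegenerate polyhedra in $\C^2$. They point to the stratification of the boundary as the obstacle in dimension three and higher, even for the polydisk. We use no stratification of the graph, and Theorem~\ref{polyhedron} needs no nondegeneracy. We do not know whether the Dini condition can be dropped for $n\geq3$.

Theorem~\ref{ball} shows the limit of the known method on the ball. Let $h_1,\ldots,h_N\in PH(\B^n)\cap\cC^1(\overline{\B^n})$, and let $S$ be the set of points of $\overline{\B^n}$ where the matrix $(\partial h_j/\partial\bar z_l)$ has rank less than $n$. Izzo \cite{Izzo93,Izzo95} proved that $[z,h]_{\overline{\B^n}}=\cC(\overline{\B^n})$ if $N=n$ and $S\subset b\B^n$. In that case $S$ is the zero set of one determinant, and hence a peak interpolation set (see Weinstock \cite{Weinstock} for strictly pseudoconvex domains). For larger $N$ this is no longer so: the $2n+2$ functions $\bar f_i$ and $\bar z_l\bar f_i$ from Theorem~\ref{ball} have $S=K$. Thus the conjecture of Izzo, Samuelsson Kalm and Wold \cite{ISW}, that holomorphic disks are the only obstruction on strictly pseudoconvex domains, cannot be reduced to peak interpolation, even in $\C^2$. We do not decide that conjecture here. Our $K$ is a polynomially convex Cantor set, so $P(K)=\cC(K)$.

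\section{Preliminaries}

The material in this section is used only for Theorems~\ref{polydisk} and \ref{polyhedron}. In both of them the ``only if'' part is clear, since uniform limits of holomorphic functions on a disk are holomorphic.

\subsection{Annihilating measures}

For a uniform algebra $A$ on $X$, let $A^\perp$ be the space of measures on $X$ that annihilate $A$. We call $\mu\neq0$ \emph{extreme} if it is an extreme point of the unit ball of $A^\perp$. The following is de Branges' lemma \cite{dB}.

\begin{lemma}\label{extreme}
If $\mu$ is extreme, $\phi\in L^\infty(|\mu|)$, and both $\phi\mu$ and $\bar\phi\mu$ belong to $A^\perp$, then $\phi$ is constant $|\mu|$-almost everywhere.
\end{lemma}

\begin{proof}
After taking real and imaginary parts, scaling, and adding a constant, we may assume that $1/3\leq\phi\leq2/3$. Then $\mu$ is the sum of $\phi\mu$ and $(1-\phi)\mu$, which lie in $A^\perp$ and whose norms add up to $\|\mu\|=1$. Hence $\phi\mu=\|\phi\mu\|\,\mu$.
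\end{proof}

In particular, if $A$ contains $g_1,\ldots,g_N$ and their conjugates, then each extreme measure is carried by a level set of $g$. By the Krein--Milman theorem, $A=\cC(X)$ as soon as $A|_L$ is dense in $\cC(L)$ for every level set $L$. This is the case of Bishop's antisymmetric decomposition that we need; compare \cite{AS,Izzo93}.

\subsection{Localization}

The next lemma, and its combination with Gaussian kernels below, is the device of Manne \cite{Manne} that also underlies \cite{SW}.

\begin{lemma}\label{local}
Let $L\subset\C^n$ be compact and polynomially convex, let $U\subset\C^n$ be open, let $\chi\in\cC_0^\infty(U)$, and let $F_\tau\in\hol(U)$ for $\tau>0$. Assume that $F_\tau\to0$ as $\tau\to\infty$, uniformly on an open set $W\subset U$ containing $L\cap\supp d\chi$. Then the distance in $\cC(L)$ from $\chi F_\tau$ to $P(L)$ tends to zero.
\end{lemma}

\begin{proof}
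The compact set $\supp d\chi\setminus W$ does not meet $L$, so it does not meet some bounded pseudoconvex neighborhood $\Omega$ of $L$. The forms $\debar(\chi F_\tau)=F_\tau\debar\chi$ tend to zero uniformly on $\Omega$. By H\"ormander's theorem \cite[Theorem~4.4.2]{Hormander} there are functions $v_\tau$ on $\Omega$ with $\debar v_\tau=F_\tau\debar\chi$ and $\|v_\tau\|_{L^2(\Omega)}\to0$. The interior estimate
$$
\sup_L|v|\leq C\big(\|v\|_{L^2(\Omega)}+\sup_\Omega|\debar v|\big)
$$
shows that $v_\tau\to0$ uniformly on $L$. Finally, $\chi F_\tau-v_\tau$ is holomorphic on $\Omega$, so it belongs to $P(L)$ by the Oka--Weil theorem.
\end{proof}

\subsection{Pluriharmonic functions on the polydisk}

Let $h\colon\overline{\D^n}\to\C^N$ be continuous, and pluriharmonic in $\D^n$. Write $h=f+\bar g$, where $f,g\colon\D^n\to\C^N$ are holomorphic and $g(0)=0$. For $0<r<1$ put $h^r(z)=h(rz)$, and similarly for $f$ and $g$. The components of $f^r$ and $g^r$ belong to $P(\overline{\D^n})$, and $h^r\to h$ uniformly as $r\to1$. We write $\cG_h(Y)$ for the graph of $h$ over $Y$, and $\xi\cdot\zeta=\sum\xi_j\zeta_j$. Part (i) of the next lemma is contained in \cite{SW}.

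\begin{lemma}\label{pluri}
With this notation the following hold.
\begin{itemize}
\item[(i)] $\cG_h(\overline{\D^n})$ is polynomially convex.
\item[(ii)] For each $\xi\in\C^N$, the distance from $\exp(i\re(\xi\cdot g^r))$ to $[z,h]_{\overline{\D^n}}$ tends to zero as $r\to1$.
\item[(iii)] If $h$ is Dini continuous, then the components of $f$ and $g$ extend to elements of $P(\overline{\D^n})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $(z,\zeta)$ be in the hull, so that $z\in\overline{\D^n}$. The expression $\re(\xi\cdot(\zeta-h^r(z)))$ is the real part of $\xi\cdot\zeta-\xi\cdot f^r(z)-\bar\xi\cdot g^r(z)$. It is therefore at most its maximum over the graph, which is at most $|\xi|\sup|h-h^r|$. Letting $r\to1$ and varying $\xi$, we get $\zeta=h(z)$.

(ii) The function
$$
R=\tfrac12\big(\xi\cdot g^r+\bar\xi\cdot(h-f^r)\big)=\re(\xi\cdot g^r)+\tfrac12\,\bar\xi\cdot(h-h^r)
$$
belongs to $[z,h]_{\overline{\D^n}}$, and so does $e^{iR}$. The last term tends to zero uniformly.

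(iii) Comparing Fourier coefficients, we have for $z\in\overline{\D^n}$
$$
\overline{g(rz)}=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{re^{it}}{1-re^{it}}\big(h(e^{it}z)-h(z)\big)\,dt.
$$
Since $|1-re^{it}|\geq|t|/\pi$ and $|h(e^{it}z)-h(z)|\leq\omega(\sqrt n|t|)$, the right hand side converges uniformly in $z$ as $r\to1$. So $g^r$ and $f^r=h^r-\overline{g^r}$ converge uniformly.
\end{proof}

\section{Proof of Theorem \ref{ball}}

It suffices to treat $n=2$. Indeed, if $z\in\overline{\B^n}$ and $(z_1,z_2)\in b\B^2$, then $z_3=\cdots=z_n=0$, so the same functions and the same measure work for all $n$. Write $\B=\B^2$, with coordinates $(z,w)$, and let $\mathcal H$ be the cone of nonnegative functions of the form $\re f$ with $f\in A(\B)$.

Every automorphism $\varphi$ of $\B$ extends biholomorphically to a neighborhood of $\overline\B$. By a \emph{marked disk} we mean a set $\Delta=\varphi(\overline\D\times\{0\})$ together with a choice of $\varphi$; its \emph{center} is $\varphi(0)$. A function $G\in\hol(\overline\B)$ \emph{vanishes to order $p$} on $\Delta$ if $G\circ\varphi$ is divisible by $w^p$ in $\hol(\overline\B)$. If $G=0$ on $\Delta$, then $G^p$ vanishes to order $p$ on $\Delta$.

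The plan is to replace a disk by many small disks near its boundary circle, and to repeat. The function that cuts out the new disks is large near the old circle. But the function that cut out the old disk vanishes there, and this makes the infinite product converge. Harnack's inequality carries mass from each generation to the next with arbitrarily small loss. Lacunary products of factors $1-cz^m$ are a familiar source of zero sets; see Horowitz \cite{Horowitz}, and Alexander \cite{Alexander} for a related construction in the ball algebra. Here each factor is attached to a disk produced by an earlier one.

\begin{lemma}\label{step}
Let $\Delta$ be a marked disk with center $c$, and let $U\supset\Delta$ be relatively open in $\overline\B$. Let $0<\eta<1$ and $\delta>0$, let $\ell\geq0$ and $q\geq1$ be integers, and let $\mathcal F\subset\hol(\overline\B)$ be a finite set of functions vanishing to order $3\ell+1$ on $\Delta$. Then there is an $F\in\hol(\overline\B)$ whose zero set in $\overline\B$ is the union of $m\geq2$ pairwise disjoint marked disks $\Delta^1,\ldots,\Delta^m$, with centers $c^1,\ldots,c^m$, such that
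\begin{itemize}
\item[(i)] each $\Delta^i$ lies in $U\setminus\Delta$ and has diameter less than $\delta$,
\item[(ii)] $|F^q-1|<\delta$ on $\overline\B\setminus U$,
\item[(iii)] $\|G\,(F^q-1)\|_{\cC^\ell(\overline\B)}<\delta$ for all $G\in\mathcal F$,
\item[(iv)] $\displaystyle\frac1m\sum_{i=1}^m u(c^i)\leq\Big(\frac{1+\eta}{1-\eta}\Big)^2u(c)$ for all $u\in\mathcal H$.
\end{itemize}
\end{lemma}

We first deduce the theorem; the lemma is proved at the end of the section.

\subsection{A tree of disks}

Choose numbers $\eta_d\in(0,1)$, $d\geq0$, with
$$
\kappa:=\prod_{d=0}^\infty\Big(\frac{1+\eta_d}{1-\eta_d}\Big)^2<\frac1{1-\epsilon}.
$$
We construct a list of marked disks $\Delta_1,\Delta_2,\ldots$ with centers $c_j$, relatively open sets $U_j\supset\Delta_j$, and functions $F_j\in\hol(\overline\B)$. Each $\Delta_j$ has a \emph{generation} $d(j)$, and for $j>1$ a \emph{parent} $\Delta_{\pi(j)}$ with $\pi(j)<j$ and $d(\pi(j))=d(j)-1$. We put $q_j=3d(j)+4$. The list starts with $\Delta_1=\overline\D\times\{0\}$, $c_1=0$, $U_1=\overline\B$ and $d(1)=0$.

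At step $j$ the functions $F_1,\ldots,F_{j-1}$ have been chosen, and $\Delta_j$ is on the list. Let $\mathcal F_1=\emptyset$, and for $j>1$ let
$$
\mathcal F_j=\Big\{\prod_{i=k}^{j-1}F_i^{q_i}:1\leq k\leq\pi(j)\Big\}.
$$
The function $F_{\pi(j)}$ is zero on $\Delta_j$, and $q_{\pi(j)}=3d(j)+1$. So each member of $\mathcal F_j$ vanishes to order $3d(j)+1$ on $\Delta_j$. Let $F_j$ be given by Lemma~\ref{step}, applied to $\Delta_j$, $U_j$ and $\mathcal F_j$ with
$$
\eta=\eta_{d(j)},\qquad\delta=2^{-j},\qquad\ell=d(j),\qquad q=q_j.
$$
Denote its zero set in $\overline\B$ by $Z_j$. The $m_j$ disks that make up $Z_j$ are the \emph{children} of $\Delta_j$, and we add them at the end of the list. By (i) we can give them neighborhoods in $\overline\B$ of diameter less than $2^{-j}$ whose closures are pairwise disjoint and contained in $U_j\setminus\Delta_j$. This completes step $j$. Each disk has finitely many children, so $\pi(j)\to\infty$ and $d(j)\to\infty$. Define
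$$
K=\bigcap_{d=0}^\infty\ \bigcup_{d(j)=d}\overline U_j.
$$
This is a Cantor set. It lies in $b\B$, because each $U_j$ meets $b\B$ and the diameters tend to zero. Every point of $K$ is a limit of points $x_j\in Z_j$ along a subsequence. By the choice of the neighborhoods, the disks $\Delta_j$ are disjoint from each other and from $K$. So the same is true of the compact sets $Z_j$.

\subsection{The two functions}

Fix $k\geq1$. For all $j$ with $\pi(j)\geq k$, property (iii) gives
$$
\Big\|\prod_{i=k}^{j}F_i^{q_i}-\prod_{i=k}^{j-1}F_i^{q_i}\Big\|_{\cC^{d(j)}(\overline\B)}<2^{-j}.
$$
Hence the product
$$
T_k=\prod_{i=k}^\infty F_i^{q_i}
$$
converges in $\cC^\infty(\overline\B)$, and $T_k\in A^\infty(\B)$. For $i\geq k$, all derivatives of $T_k$ of order less than $q_i$ vanish on $Z_i$. Since $q_i\to\infty$, the function $T_k$ vanishes to infinite order on $K$. A point $x\notin K$ belongs to only finitely many $U_i$. By (ii) we have $|F_i(x)^{q_i}-1|<2^{-i}$ for all other $i$, so $T_k(x)=0$ only if one of the factors vanishes at $x$. Thus
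\begin{equation}\label{zeros}
\{x\in\overline\B:T_k(x)=0\}=K\cup\bigcup_{i\geq k}Z_i.
\end{equation}
In particular $\delta_k:=\min_{Z_{k-1}}|T_k|$ is positive for $k\geq2$. Let $b_2=1$, and choose $b_3,b_4,\ldots>0$ successively so that
$$
b_k\|T_k\|_{\cC^k(\overline\B)}\leq2^{-k}\min\{b_2\delta_2,\ldots,b_{k-1}\delta_{k-1}\}.
$$
We set
$$
f_1=T_1,\qquad f_2=\sum_{k=2}^\infty b_kT_k.
$$
Both functions belong to $A^\infty(\B)$ and vanish to infinite order on $K$. On $Z_i$ the terms of $f_2$ with $k\leq i$ are zero, and therefore
$$
|f_2|\geq b_{i+1}\delta_{i+1}\Big(1-\sum_{k>i+1}2^{-k}\Big)>0\quad\text{on }Z_i.
$$
Together with \eqref{zeros} for $k=1$, this shows that the common zero set of $f_1$ and $f_2$ in $\overline\B$ is exactly $K$.

\subsection{The representing measure}

Give $\Delta_1$ the weight $1$, and divide the weight of each disk equally among its children. Let $\nu_d$ be the probability measure that places the weight of each disk of generation $d$ at its center. By (iv) and induction on $d$,
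$$
\int u\,d\nu_d\leq\kappa\,u(0),\qquad u\in\mathcal H.
$$
Let $\nu$ be a weak-$*$ cluster point of the sequence $\nu_d$. It is a probability measure on $K$ satisfying the same inequality. Hence
$$
u\mapsto u(0)-\kappa^{-1}\int u\,d\nu
$$
is a positive linear functional on $\re A(\B)$, regarded as a subspace of the real continuous functions on $b\B$. This subspace contains the constants, so by the Hahn--Banach theorem the functional is given by a positive measure $\nu'$ on $b\B$. Then $\mu=\kappa^{-1}\nu+\nu'$ is a representing measure for the origin, and $\mu(K)\geq\kappa^{-1}>1-\epsilon$. This proves Theorem~\ref{ball}, given the lemma.

\subsection{Proof of Lemma \ref{step}}

Composition with a fixed automorphism preserves $\mathcal H$, and changes diameters and $\cC^\ell$-norms by bounded factors. So we may assume that $\Delta=\overline\D\times\{0\}$, marked by the identity, and $c=0$. For a large integer $m$, define $t\in(0,1)$ by
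$$
(1-t^2)^{m/2}=\eta/2.
$$
Then $mt^2\leq2\log(2/\eta)$. Let $\Phi=(\lambda,\lambda')$ be the automorphism of $\B$ given by
$$
\lambda=\frac{\sqrt{1-t^2}\,z}{1-tw},\qquad\lambda'=\frac{w-t}{1-tw}.
$$
As $m\to\infty$, both $\Phi$ and $\Phi^{-1}$ tend to the identity in $\cC^\infty(\overline\B)$. We claim that
$$
F=1-\lambda^m/\eta
$$
has the required properties for all large $m$.

For $a\in\D$, the set $D_a=\overline\B\cap\{z=a\}$ is a marked disk with center $(a,0)$, by means of the automorphism
$$
(z,w)\mapsto\Big(\frac{a+w}{1+\bar aw},\ \frac{\sqrt{1-|a|^2}\,z}{1+\bar aw}\Big).
$$
The zero set of $F$ in $\overline\B$ consists of the $m$ pairwise disjoint marked disks $\Phi^{-1}(D_a)$ with $a^m=\eta$. Their centers are the points $\Phi^{-1}(a,0)$.

(i) The radius $\sqrt{1-\eta^{2/m}}$ of $D_a$ tends to zero, and $(a,0)\in\Delta$. So for large $m$ the new disks lie in $U$ and have diameter less than $\delta$. They do not meet $\Delta$, since on $\Delta$ we have $|\lambda|^m\leq(1-t^2)^{m/2}=\eta/2$.

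(ii) On the compact set $\overline\B\setminus U$ we have $|z|\leq r$ for some $r<1$. Hence $|\lambda|\leq(1+r)/2$ there for large $m$, and $F\to1$ uniformly.

(iii) The function $F^q-1$ is a linear combination of $\lambda^m,\lambda^{2m},\ldots,\lambda^{qm}$ with coefficients independent of $m$. Let $G\in\mathcal F$, and let $C$ denote constants independent of $m$. Since $G$ is divisible by $w^{3\ell+1}$, every derivative of $G\,(F^q-1)$ of order at most $\ell$ is bounded on $\overline\B$ by
\begin{equation}\label{bound}
Cm^\ell\,|w|^{2\ell+1}|\lambda|^{m-\ell}.
\end{equation}
We have $w=(\lambda'+t)/(1+t\lambda')$ and $|\lambda|^2+|\lambda'|^2\leq1$. So for $t\leq1/2$,
$$
|w|\leq2\big(\sqrt{1-|\lambda|^2}+t\big).
$$
Now $t\leq Cm^{-1/2}$, and $(1-x^2)^{\ell+1/2}x^{m-\ell}\leq Cm^{-\ell-1/2}$ for $0\leq x\leq1$. Therefore \eqref{bound} is at most $Cm^{-1/2}$.

(iv) Let $u\in\mathcal H$. The function $v(\zeta)=u(\Phi^{-1}(\zeta,0))$ is nonnegative and harmonic on $\D$, and so is
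$$
\tilde v(\zeta)=\frac1m\sum_{a^m=\zeta}v(a).
$$
Moreover $\tilde v(0)=v(0)=u(0,t)$. Applying Harnack's inequality to $\tilde v$, and then to $u(0,\cdot)$, we obtain
$$
\frac1m\sum_{i=1}^mu(c^i)=\tilde v(\eta)\leq\frac{1+\eta}{1-\eta}\,u(0,t)\leq\frac{1+\eta}{1-\eta}\cdot\frac{1+t}{1-t}\,u(0).
$$
For large $m$ we have $t\leq\eta$, and (iv) follows. \hfill$\square$

\section{Proof of Theorem \ref{polyhedron}}

By a \emph{face} of $\overline{\D^n}$ we mean a set
$$
\{z:z_i=s_i\text{ for }i\in I,\ |z_i|<1\text{ for }i\notin I\},
$$
where $I\subset\{1,\ldots,n\}$ and $s_i\in\T$. The open polydisk is the face with $I=\emptyset$.

\begin{proposition}\label{faces}
Let $L\subset\overline{\D^n}$ be compact and polynomially convex. If $L$ meets each face in an at most countable set, then $P(L)=\cC(L)$.
\end{proposition}

\begin{proof}
Let $L_k$ be the compact set of points of $L$ with at least $k$ coordinates of modulus one. Thus $L_0=L$ and $L_{n+1}=\emptyset$. We show by induction on $k$ that $L_k$ is polynomially convex and carries every measure in $P(L)^\perp$. This is clear for $k=0$, and for $k=n+1$ it is the proposition.

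Assume the statement for some $k\leq n$, and let $x\in L_k\setminus L_{k+1}$. After permuting the coordinates, $x=(s,y)$ with $s\in\T^k$ and $y\in\D^{n-k}$. Since $L$ meets the face through $x$ in a countable set, there are arbitrarily small balls $U''\Subset\D^{n-k}$ centered at $y$ such that $\{s\}\times bU''$ does not meet $L$. Near $s$ we use the holomorphic coordinates $\theta\in\C^k$ given by $z_i=s_ie^{i\theta_i}$. Let $U'=\{|\theta|<3\rho\}$, where $\rho>0$ is so small that $\overline{U'}\times bU''$ does not meet $L$, and put $U=U'\times U''$. At a point of $L_k\cap U$ the last $n-k$ coordinates lie in $\D$, so the first $k$ lie in $\T$. In other words, $\theta$ is real on $L_k\cap U$. Note also that $U\cap L_{k+1}=\emptyset$.

The set $L_k\cap U\cap\{|\theta|\leq2\rho\}$ is compact. Choose $\chi\in\cC_0^\infty(U)$ equal to $1$ near it. Then $L_k\cap\supp d\chi$ is contained in
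$$
W=U\cap\{|\re\theta|>2\rho,\ |\im\theta|<\rho/2\}.
$$
Let $\psi$ be a real continuous function on $\R^k$ with support in $\{|t|\leq\rho\}$ and $\psi(0)=1$, and put
$$
F_\tau=\Big(\frac\tau\pi\Big)^{k/2}\int_{\R^k}\psi(t)\,e^{-\tau(\theta-t)\cdot(\theta-t)}\,dt\in\hol(U).
$$
As $\tau\to\infty$, we have $F_\tau\to\psi(\theta)$ uniformly on $L_k\cap U$. On $W$ the exponential has modulus at most $e^{-3\tau\rho^2/4}$, so $F_\tau\to0$ uniformly there. (For $k=0$ read $F_\tau=\psi=1$ and $W=\emptyset$; for $k=n$ the factor $U''$ is absent.) By Lemma~\ref{local}, the function equal to $\psi(\theta)$ on $L_k\cap U$ and to $0$ on the rest of $L_k$ belongs to $P(L_k)$.

We have found real functions in $P(L_k)$ that equal $1$ at $x$ and are supported in arbitrarily small neighborhoods of $x$. By the Stone--Weierstrass theorem, $P(L_k)$ contains every continuous function on $L_k$ that vanishes on $L_{k+1}$. Hence each measure in $P(L)^\perp$ is carried by $L_{k+1}$. Moreover, the hull of $L_{k+1}$ lies in $L_k$, and the same functions exclude all points of $L_k\setminus L_{k+1}$ from it. This completes the induction.
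\end{proof}

We turn to the theorem. Assume that $X$ contains no holomorphic disk on which every $h_j$ is holomorphic; then it contains none on which $g=(g_1,\ldots,g_N)$ is constant. The algebra $[z,h]_X$ contains $g_j$ and $\bar g_j=h_j-f_j$. By the remark after Lemma~\ref{extreme}, it suffices to show that $P(Y)=\cC(Y)$ for each level set $Y$ of $g$. Since $X$ is polynomially convex and $g_j\in P(X)$, the set $Y$ is polynomially convex.

We may add the polynomials $z_l/R$, with $R$ large, to the list $p_1,\ldots,p_q$ without changing $X$. Then $p=(p_1,\ldots,p_q)$ embeds $\C^n$ in $\C^q$ as the graph of a polynomial map. So $L=p(Y)\subset\overline{\D^q}$ is polynomially convex, and $P(L)=\cC(L)$ implies $P(Y)=\cC(Y)$.

The preimage under $p$ of a face of $\overline{\D^q}$ is an open subset of an algebraic variety, and it is contained in $X$. It is a finite union of complex manifolds $M$. The map $g$ is holomorphic on each $M$, being a uniform limit of polynomial maps, so $Y\cap M$ is an analytic subset of $M$. It contains no disk, and is therefore at most countable. Thus Proposition~\ref{faces} applies to $L$. \hfill$\square$

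\section{Proof of Theorem \ref{polydisk}}

If $h$ is Dini continuous, the theorem follows from Lemma~\ref{pluri}(iii) and Theorem~\ref{polyhedron}. The case $n=1$ is \v{C}irka's theorem. It remains to treat a merely continuous map $h=f+\bar g$ on the bidisk, with coordinates $(z,w)$. Now $g$ need not be bounded, and we replace its level sets by level sets in the sense of measure.

Let $A=[z,w,h]_{\overline{\D^2}}$, assume that $\overline{\D^2}$ contains no holomorphic disk on which $h$ is holomorphic, and let $\mu\in A^\perp$ be extreme. We will show that $\mu$ is carried by $\T^2$.

\begin{lemma}\label{null}
If $E\subset\T$ is a Borel set of length zero, then $|\mu|(E\times\overline\D)=|\mu|(\overline\D\times E)=0$.
\end{lemma}

\begin{proof}
By symmetry and regularity it is enough to consider $E\times\overline\D$ with $E$ compact. Suppose that this set has positive measure. By Fatou's theorem there is a function in $P(\overline\D)$ that peaks on $E$. Taking its powers and using Lemma~\ref{extreme}, we see that $\mu$ is carried by $E\times\overline\D$. Since $\bar z\in P(E)$, the same lemma shows that $\mu$ is carried by one disk $\{s\}\times\overline\D$. On this disk some $h_j$ is harmonic and not holomorphic, so $\mu=0$ by \v{C}irka's theorem. This is a contradiction.
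\end{proof}

For $z,w\in\D$ we have
\begin{equation}\label{tilde}
\overline{g(z,w)-g(z,0)}=\frac1{2\pi}\int_{-\pi}^\pi\frac{\bar we^{it}}{1-\bar we^{it}}\,h(z,e^{it})\,dt.
\end{equation}
The right hand side is continuous on $\overline\D\times\D$. For $z=s\in\T$ it is the antiholomorphic part of $h(s,\cdot)$, so it does not vanish identically. The components of $g(\cdot,0)$ belong to $H^2$, so $g(\cdot,0)$ has a nontangential limit at almost every $s\in\T$. For such $s$, formula \eqref{tilde} defines a nonconstant holomorphic map $g(s,\cdot)$ on $\D$, and $g^r(s,w)\to g(s,w)$ as $r\to1$. We define $g$ on $\D\times\T$ in the same way. By Lemma~\ref{null}, $g^r\to g$ at $|\mu|$-almost every point of $M=\overline{\D^2}\setminus\T^2$.

\begin{lemma}\label{constant}
There is a $c\in\C^N$ such that $g=c$ at $|\mu|$-almost every point of $M$.
\end{lemma}

\begin{proof}
For $\xi\in\C^N$, let $\phi_\xi$ be a weak-$*$ cluster point in $L^\infty(|\mu|)$ of the functions $\exp(i\re(\xi\cdot g^r))$ as $r\to1$. By Lemma~\ref{pluri}(ii), applied to $\xi$ and $-\xi$, both $\phi_\xi\mu$ and $\bar\phi_\xi\mu$ annihilate $A$. So $\phi_\xi$ is constant by Lemma~\ref{extreme}. On $M$ it equals $\exp(i\re(\xi\cdot g))$ almost everywhere. Letting $\xi$ run through a countable dense set, we conclude that $g$ is almost everywhere constant on $M$.
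\end{proof}

On the analytic set $V=\{x\in\D^2:g(x)=c\}$ we have $h=f+\bar c$. So $V$ contains no disk, and it is discrete.

\begin{lemma}\label{interior}
We have $|\mu|(\D^2)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{constant} it suffices to show that $\mu(\{x_0\})=0$ for $x_0\in V$. We regard $\mu$ as a measure on $L=\cG_h(\overline{\D^2})$, which is polynomially convex by Lemma~\ref{pluri}(i). The holomorphic function
$$
Q(x,\zeta)=(g(x)-c)\cdot(\zeta-f(x)-\bar c),\qquad(x,\zeta)\in\D^2\times\C^N,
$$
equals $|g(x)-c|^2$ on $L$. Let $\chi$ be a cutoff function equal to $1$ near $(x_0,h(x_0))$, with support so small that $Q$ has no other zero on $L\cap\supp\chi$. Then $\re Q$ has a positive lower bound near $L\cap\supp d\chi$. Lemma~\ref{local}, with $F_\tau=e^{-\tau Q}$, gives $\int\chi e^{-\tau Q}\,d\mu\to0$. By dominated convergence the limit is $\mu(\{x_0\})$.
\end{proof}

\begin{lemma}\label{side}
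We have $|\mu|(\T\times\D)=|\mu|(\D\times\T)=0$.
\end{lemma}

\begin{proof}
Suppose that $|\mu|(\T\times\D)>0$. By Lemmas~\ref{null} and \ref{constant} there are an $r_0<1$ and a set $E\subset\T$ of positive length such that, for each $s\in E$, the equation $g(s,w)=c$ has a solution with $|w|\leq r_0$. By Egorov's theorem we may assume that $E$ is compact, and that $g(\cdot,0)$ converges uniformly in the Stolz angles of opening $\pi/2$ with vertices in $E$. If $\Gamma$ is the union of these closed angles, then $g$ is continuous on $\Gamma\times\D$ by \eqref{tilde}.

Let $s_0\in E$ be a point of density. Since $g(s_0,\cdot)$ is nonconstant, there are an index $j$ and an $r\in(r_0,1)$ such that $g_j(s_0,w)\neq c_j$ for $|w|=r$. We keep only the angles with vertex close to $s_0$, and truncate them. Privalov's construction \cite[Chapter~III]{Koosis} then gives a Jordan domain $D\subset\D$ with rectifiable boundary such that $\overline D\subset\Gamma$, the set $bD\cap E$ has positive length, and $g_j\neq c_j$ on $\overline D\times\{|w|=r\}$.

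For $z\in\overline D$, let $w_1(z),\ldots,w_k(z)$ be the solutions of $g_j(z,w)=c_j$ in $\{|w|<r\}$, counted with multiplicity. Their number $k$ does not depend on $z$. For $\xi\in\C^N$ put
$$
R_\xi(z)=\prod_{i=1}^k\xi\cdot\big(g(z,w_i(z))-c\big).
$$
The power sums of the factors are given by integrals over $\{|w|=r\}$, by the residue theorem. Hence $R_\xi$ is continuous on $\overline D$ and holomorphic in $D$. It vanishes on $bD\cap E$, so it vanishes identically, by the theorem of F.~and M.~Riesz for rectifiable boundaries. For fixed $z\in D$, the product of $k$ linear forms in $\xi$ is thus zero, and so one of the forms is zero. This means that $(z,w_i(z))\in V$ for some $i$. As $z\in D$ was arbitrary, $V$ is uncountable, which is a contradiction. The set $\D\times\T$ is treated in the same way.
\end{proof}

Thus every extreme measure is carried by the closed set $\T^2$. By the Krein--Milman theorem the same holds for every measure in $A^\perp$, so $A$ contains all continuous functions that vanish on $\T^2$. In view of Lemma~\ref{pluri}(i), it follows that $\cG_h(\T^2)$ is polynomially convex. By the Oka--Weil theorem, the functions $\bar z=1/z$ and $\bar w=1/w$ belong to $[z,w,h]_{\T^2}$, so this algebra is $\cC(\T^2)$. Hence $A^\perp=\{0\}$, and $A=\cC(\overline{\D^2})$. \hfill$\square$

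\end{document}
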